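\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\textsc{\Large hyperbolicity preservers and majorization of higher order}}\\[3ex]
\parbox[c]{12cm}{\footnotesize
{\sc Abstract.} Majorization of zeros is generated by lowering the constant term of a quadratic factor. Using factors of degree $s$ instead gives majorization of order $s$. For every $s\ge2$ we determine all linear operators that preserve this order on hyperbolic polynomials of degree $n$. The case $s=2$ is a theorem of Borcea and Br\"and\'en. We also show that the same characterization is valid for the $s$-convex order, defined by test functions with $f^{(s)}\ge0$, if and only if $s\le3$ or $n\le s+1$. In all other cases even differentiation fails to preserve the $s$-convex order.}\\[5ex]
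\end{center}

\section{Introduction and main results}

Call a nonzero real polynomial \emph{hyperbolic} if all its zeros are real, and let $\HH_n$ be the set of hyperbolic polynomials of degree $n$. Unless otherwise stated, $x_1\ge\cdots\ge x_n$ and $y_1\ge\cdots\ge y_n$ denote the zeros of $p\in\HH_n$ and $q\in\HH_n$, respectively. Fix an integer $s\ge2$. We write $p\le_s q$ if $p$ and $q$ have the same leading coefficient and
$$
\sum_{i=1}^n f(x_i)\le\sum_{i=1}^n f(y_i)\qquad\text{for all } f\in C^s(\RR) \text{ with } f^{(s)}\ge0 .
$$
This is the \emph{$s$-convex order} \cite{Br,DLS}. Testing with $\pm x^j$, $j<s$, shows that $p$ and $q$ then have the same top $s$ coefficients. Next, for $p,q\in\HH_n$ we call $p$ an \emph{$s$-pinch} of $q$ if
$$
p=h\phi\quad\text{and}\quad q=h(\phi-c),
$$
where $h,\phi\in\RR[z]$, $\phi$ is monic of degree $s$, and $c\ge0$. \emph{Majorization of order $s$}, denoted $\prec_s$, is the smallest reflexive and transitive relation on $\HH_n$ that is closed in $\HH_n\times\HH_n$ and has $p\prec_sq$ whenever $p$ is an $s$-pinch of $q$. The relation $p\prec_sq$ implies $p\le_sq$ (Lemma \ref{pinch}). By results of Hardy, Littlewood and P\'olya, see \cite{MO}, both $\prec_2$ and $\le_2$ are ordinary majorization of the zeros. For $s\ge3$ the two orders compare polynomials whose zeros have equal mean and variance. Distinct polynomials of this kind are never comparable in ordinary majorization.

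Following work on particular operators \cite{BS,Bo}, Borcea and Br\"and\'en \cite{BB2} characterized the linear operators that preserve majorization. Their result has since been reproved and complemented for finite free convolution \cite{LR,GSS,HH}. Higher convex orders have recently appeared in free probability \cite{He}, and Soong \cite{So1,So2} proved that free additive and multiplicative convolution of measures preserve the $s$-convex order for every $s$. In this note we extend the theorem of \cite{BB2} to all $s$.

Let $\RR_n[z]$ be the space of real polynomials of degree at most $n$, and let $T:\RR_n[z]\to\RR[z]$ be linear. We say that $T$ \emph{preserves} $\prec_s$ if, whenever $p\prec_sq$ in $\HH_n$, the polynomials $T(p)$ and $T(q)$ belong to a common $\HH_m$ and $T(p)\prec_sT(q)$. Preservation of $\le_s$ is defined in the same way. As in \cite{BB2}, $T$ is \emph{nondegenerate} if its rank is at least three, and its \emph{symbol} is $F_T(z,w)=T((z+w)^n)$, with $T$ acting on $z$. A polynomial in $z,w$ is \emph{stable} if it has no zeros with $\operatorname{Im}z>0$ and $\operatorname{Im}w>0$.

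\begin{theorem}\label{main}
Let $2\le s\le n$. A linear operator $T:\RR_n[z]\to\RR[z]$ preserves $\prec_s$ if and only if
\begin{enumerate}
\item $T$ is nondegenerate, $T(\HH_n)\subseteq\HH_m$ for some $m$, and, in case $s$ is odd, the leading coefficients of $T(z^n)$ and $T(z^{n-1})$ have the same sign, or
\item $T(z^k)\equiv0$ for all $k\le n-s$, and $T(p)$ is hyperbolic for all $p\in\HH_n$.
\end{enumerate}
Furthermore, (1) holds if and only if $T$ is nondegenerate, $\deg T(z^k)<\deg T(z^n)$ for all $k<n$, and $F_T(z,w)$ or $F_T(z,(-1)^{s+1}w)$ is stable.
\end{theorem}

For $s=2$ this is \cite[Theorem 1]{BB2}. The proof there rests on the solution of the Lax conjecture, whereas ours uses interlacing and the Cauchy--Binet formula. It is natural to ask whether $\prec_s$ can be replaced by $\le_s$ in Theorem \ref{main}. The next theorem gives the exact range in which it can.

\begin{theorem}\label{range}
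Let $2\le s\le n$. If $s\le3$ or $n\le s+1$, then a linear operator $T:\RR_n[z]\to\RR[z]$ preserves $\le_s$ if and only if it satisfies (1) or (2) of Theorem \ref{main}. If $s\ge4$ and $n\ge s+2$, then this condition is necessary but not sufficient: neither $p\mapsto p'$ nor $p\mapsto p+4p'$ preserves $\le_s$ on $\HH_n$.
\end{theorem}

We do not determine which of the operators in (1) preserve $\le_s$ in the second range. However, all of them preserve the basic inequalities in the $s$-convex order.

\begin{corollary}\label{cor}
Let $2\le s\le n$, let $\Sigma\ne\emptyset$ be the set of polynomials in $\HH_n$ with prescribed top $s$ coefficients, and let $T$ satisfy (1) or (2) of Theorem \ref{main}.
\begin{itemize}
\item[(a)] If $p,q\in\Sigma$ and the nonzero terms of $y_1-x_1,\ldots,y_n-x_n$ begin with a positive term and change sign exactly $s-1$ times, then $T(p)\le_sT(q)$.
\item[(b)] If $s\ge3$, there are $p_-,p_+\in\Sigma$, independent of $T$ and each with at most $s-1$ distinct zeros, such that $T(p_-)\le_sT(p)\le_sT(p_+)$ for all $p\in\Sigma$.
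\end{itemize}
\end{corollary}

When $T$ is the identity, (a) is the classical criterion of Karlin and Novikoff \cite{KN}, and (b) may be found in \cite[\S5]{Br}.

For a monic $r\in\HH_n$, write $r=\hat r(d/dz)z^n$. The finite free convolution $p\mapsto p\boxplus_nr=\hat r(d/dz)p$ maps $\HH_n$ to itself, see \cite{MSS}, and satisfies (1). Since $p+4p'=p\boxplus_n z^{n-1}(z+4n)$, Theorem \ref{range} shows that the literal finite analogue of Soong's additive theorem is false. Theorem \ref{main} is a valid analogue, because the difference between the two orders disappears as the degree grows.

\begin{proposition}\label{limit}
Let $\mu,\nu$ be compactly supported probability measures on $\RR$ such that $\int f\,d\mu\le\int f\,d\nu$ for all $f\in C^s(\RR)$ with $f^{(s)}\ge0$. Then there are monic hyperbolic polynomials $p_k\prec_sq_k$, with degrees tending to infinity and uniformly bounded zeros, whose zero distributions converge weakly to $\mu$ and $\nu$.
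\end{proposition}

Finite free convolution converges to free convolution \cite{AP}. Hence Theorem \ref{main} and Proposition \ref{limit} also give back the compactly supported case of \cite{So1}.

\section{Proof of Theorem \ref{main}}

We say that $T$ \emph{preserves hyperbolicity} if it maps every hyperbolic polynomial in $\RR_n[z]$ to a hyperbolic polynomial or to zero. We need the following part of the classification in \cite{BB1}, see also \cite[Theorem 2]{BB2}.

\begin{theorem}[\cite{BB1}]\label{alg}
A nondegenerate linear operator $T:\RR_n[z]\to\RR[z]$ preserves hyperbolicity if and only if $F_T(z,w)$ or $F_T(z,-w)$ is stable.
\end{theorem}

\begin{remark}\label{inter}
Suppose that $T(p)$ is hyperbolic for all $p\in\HH_n$. A hyperbolic $h$ of degree $k<n$ is the limit of $h(z)(1+\varepsilon z)^{n-k}$ as $\varepsilon\to0$, so $T$ preserves hyperbolicity by Hurwitz' theorem. For such an $h$ and $u\in\RR$, every real linear combination of $T(h)$ and $T((z-u)h)$ is therefore hyperbolic or zero. If these two polynomials are nonzero, then by Obreshkoff's theorem \cite[Theorem 10]{BB1} their zeros interlace. In particular their degrees differ by at most one.
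\end{remark}

We first describe how the zeros move in a pinch.

\begin{lemma}\label{pinch}
Let $\phi$ be a monic polynomial with real zeros $u_1\ge\cdots\ge u_s$.
\begin{itemize}
\item[(a)] The polynomial $\phi-t$ is hyperbolic for some $t>0$ if and only if $u_j>u_{j+1}$ for all even $j<s$. In this case there is $c^*\in(0,\infty]$ such that, for $t\ge0$, it is hyperbolic exactly when $t\le c^*$. Its zeros $u_1(t)\ge\cdots\ge u_s(t)$ are strictly increasing in $t$ for odd $j$ and strictly decreasing for even $j$. If $s\ge3$, then $c^*<\infty$ and $u_j(c^*)=u_{j+1}(c^*)$ for some even $j$.
\item[(b)] If $u_j>u_{j+1}$ for all odd $j<s$, then $\phi+t$ is hyperbolic for small $t>0$.
\item[(c)] If $p=h\phi$ and $q=h(\phi-c)$ belong to $\HH_n$, where $c>0$, then for $f\in C^s(\RR)$
\begin{equation}\label{HG}
\sum_if(y_i)-\sum_if(x_i)=\frac1{(s-1)!}\int_0^c\EE\,f^{(s)}\big(\theta_1u_1(t)+\cdots+\theta_su_s(t)\big)\,dt,
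\end{equation}
where $\theta$ is uniformly distributed on the simplex $\theta_j\ge0$, $\sum_j\theta_j=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w_1\ge\cdots\ge w_{s-1}$ be the zeros of $\phi'$. Then $(-1)^j\phi(w_j)\ge0$, with equality exactly when $u_j=u_{j+1}$. Put $c^*=\min\{\phi(w_j):j\text{ even}\}$, and $c^*=\infty$ if $s=2$. If $\phi-t$ is hyperbolic, it obeys the same inequalities, so $t\le c^*$. For $0<t<c^*$ the inequalities for $\phi-t$ are strict, so its zeros are real and simple, and $u_j'(t)=1/\phi'(u_j(t))$ has sign $(-1)^{j-1}$. At $t=c^*$ equality holds for some even $j$. This proves (a), and (b) follows in the same way.

For (c), note that the derivative of $\sum_jf(u_j(t))$ is $\sum_jf'(u_j(t))/\phi'(u_j(t))$. This is the divided difference of $f'$ at $u_1(t),\ldots,u_s(t)$, so the Hermite--Genocchi formula gives \eqref{HG}.
\end{proof}

The relation $\le_s$ is closed, reflexive and transitive, so \eqref{HG} shows that $p\prec_sq$ implies $p\le_sq$. By \eqref{HG}, passing from $p$ to $q$ increases the sum of the $s$th powers of the zeros by $sc$. Note also that, by minimality, $p\prec_sq$ implies $rp\prec_srq$ for every hyperbolic $r$, including nonzero constants.

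If $T$ is as in (2), then $T(p)=T(q)$ whenever $p\prec_sq$, so (2) is sufficient. To treat (1) we need the following lemma. It is contained in \cite[Lemma 3 and Remarks 1, 2]{BB2}, and we include a short proof.

\begin{lemma}\label{degrees}
Let $T:\RR_n[z]\to\RR[z]$ be nondegenerate with $T(\HH_n)\subseteq\HH_m$. Then there is $J$, $2\le J\le n$, such that $T(z^{n-j})\equiv0$ for $j>J$, while for $j\le J$ the polynomial $T(z^{n-j})$ has degree $m-j$. Its leading coefficients $\gamma_j$ satisfy $\gamma_{j-1}\gamma_{j+1}>0$ for $0<j<J$.
\end{lemma}

\begin{proof}
Let $J$ be the largest $j$ with $T(\RR_{n-j}[z])\ne\{0\}$. Then $J\ge2$ by nondegeneracy. For $j\le J$ let $d_j$ be the largest degree occurring in $T(\RR_{n-j}[z])$. The polynomials $(z+a)^{n-j}$, $a\in\RR$, span $\RR_{n-j}[z]$, so we may fix $a$ such that $P_j=T((z+a)^{n-j})$ has degree $d_j$ for all $j\le J$. By Remark \ref{inter}, $d_j$ equals $d_{j-1}$ or $d_{j-1}-1$. Since $P_0+bP_1\in\HH_m$ for all real $b$, we have $d_0=m$ and $d_1=m-1$.

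By Theorem \ref{alg} and Hurwitz' theorem, for each real $z$ the polynomial $w\mapsto F_T(z,a+w)=\sum_j\binom njP_j(z)w^j$ is hyperbolic or zero. Newton's inequalities give $P_j^2\ge P_{j-1}P_{j+1}$ on $\RR$. If $d_{j-1}-1=d_j=d_{j+1}$, the right side would have odd degree $2d_j+1$, which is impossible. By induction $d_j=m-j$ for all $j\le J$. Hence $T(z^{n-j})$ and $P_j$ have the same leading term.

Finally, $P_{j-1}-tP_{j+1}$ is hyperbolic for all $t\ge0$, and the sum of the squares of its zeros equals $2t\gamma_{j+1}/\gamma_{j-1}$ plus a constant. Thus $\gamma_{j+1}/\gamma_{j-1}>0$.
\end{proof}

The next lemma is the main step. It says that $T$ maps a divisor of $p$ to a combination, with coefficients of one sign, of divisors of $T(p)$.

\begin{lemma}\label{key}
Let $T$ be as in Lemma \ref{degrees} and let $s\le J$. Let $p\in\HH_n$ be monic, let $h$ be a monic divisor of $p$ of degree $n-s$, and let $\xi_1,\ldots,\xi_m$ be the zeros of $T(p)$. Then there are numbers $c_I\ge0$ with sum $1$, indexed by the $s$-subsets $I$ of $\{1,\ldots,m\}$, such that
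$$
\frac{T(h)}{T(p)}=\frac{\gamma_s}{\gamma_0}\sum_Ic_I\prod_{i\in I}\frac1{z-\xi_i}.
$$
\end{lemma}

\begin{proof}
Choose monic polynomials $p=h_0,h_1,\ldots,h_s=h$, each obtained from the previous one by removing a linear factor. By Lemma \ref{degrees}, $H_j=T(h_j)/\gamma_j$ is monic of degree $m-j$. By Remark \ref{inter}, the zeros of $H_{j-1}$ and $H_j$ interlace.

We now apply the converse of Cauchy's interlacing theorem \cite{FP}. Suppose that $H_{j-1}$ is the characteristic polynomial of a real symmetric matrix $A$ with eigenvalues $\lambda_i$. Interlacing gives
$$
\frac{H_j}{H_{j-1}}=\sum_i\frac{v_i^2}{z-\lambda_i}=\langle v,(zI-A)^{-1}v\rangle,
$$
where $v$ is a unit vector with coordinates $v_i$ in an orthonormal eigenbasis of $A$. By Cramer's rule, $H_j$ is the characteristic polynomial of the compression of $A$ to $v^\perp$.

Start with $A=\operatorname{diag}(\xi_1,\ldots,\xi_m)$ and compress $s$ times. This gives a real $m\times(m-s)$ matrix $U$ with orthonormal columns such that
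$$
H_s=\det\big(U^{\mathsf T}(zI-A)U\big)=\sum_I(\det U_I)^2\prod_{i\notin I}(z-\xi_i).
$$
Here $U_I$ is $U$ with the rows in $I$ deleted, and the second equality is the Cauchy--Binet formula. Put $c_I=(\det U_I)^2$. These numbers sum to $1$ because $H_s$ is monic.
\end{proof}

We can now prove that (1) is sufficient. If $s>J$, then $T$ satisfies (2), so let $s\le J$. Lemma \ref{degrees} and the sign condition in (1) give $\gamma_s/\gamma_0>0$. The relation on $\HH_n$ defined by $T(p)\prec_sT(q)$ is closed, reflexive and transitive. It is therefore enough to prove $T(p)\prec_sT(q)$ when $p=h\phi$ and $q=h(\phi-c)$ with $c>0$. We may assume that $h$ is monic.

We may also assume that all polynomials in $T(\HH_n)$ have simple zeros. Indeed, for $\varepsilon>0$ the operator $1+\varepsilon\,d/dz$ preserves hyperbolicity and leading terms, lowers each multiplicity by one, and creates only simple new zeros \cite{Nu}. Thus $(1+\varepsilon\,d/dz)^mT$ satisfies (1) and has the required property. Since $\prec_s$ is closed, we can let $\varepsilon\to0$ at the end.

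By Lemma \ref{pinch}, $p_t=h(\phi-t)$ belongs to $\HH_n$ for $0\le t\le c$. The zeros of $T(p_t)$ trace a smooth curve $\xi(t)$ in the chamber $\Omega=\{\xi\in\RR^m:\xi_1>\cdots>\xi_m\}$. For an $s$-subset $I$, let $X_I$ be the smooth vector field on $\Omega$ whose $i$th component is $\prod_{j\in I\setminus\{i\}}(\xi_i-\xi_j)^{-1}$ for $i\in I$, and $0$ otherwise. Flowing along $X_I$ for time $\tau\ge0$ subtracts $\tau$ from the factor $\prod_{i\in I}(z-\xi_i)$ and fixes the other zeros. So the polynomial before the flow is an $s$-pinch of the polynomial after it.

Differentiating $T(p_t)(\xi_i(t))=0$ shows that $\xi_i'(t)$ is the residue of $T(h)/T(p_t)$ at $\xi_i(t)$. Since $h$ divides $p_t$, Lemma \ref{key} yields
$$
\xi'(t)=\sum_Ia_I(t)X_I(\xi(t)),\qquad a_I(t)\ge0,\quad\sum_Ia_I(t)=\gamma_s/\gamma_0 .
$$
Let $\delta=c/N$ and $\eta_0=\xi(0)$. For $0\le k<N$, obtain $\eta_{k+1}$ from $\eta_k$ by flowing along each $X_I$ in turn for time $\delta a_I(k\delta)$. As long as $\eta_k$ lies in a fixed compact neighborhood of the curve in $\Omega$, we have
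$$
\eta_{k+1}=\eta_k+\delta\sum_Ia_I(k\delta)X_I(\eta_k)+O(\delta^2)
$$
uniformly. Comparing with the Taylor expansion of $\xi$ at $k\delta$, the errors $e_k=|\eta_k-\xi(k\delta)|$ satisfy $e_{k+1}\le(1+C\delta)e_k+C\delta^2$, with $C$ independent of $k$ and $N$. Hence for large $N$ the points $\eta_k$ stay in the neighborhood, and $e_N=O(\delta)$. Thus finite chains of $s$-pinches lead from $T(p)$ to polynomials arbitrarily close to $T(q)$, and $T(p)\prec_sT(q)$.

For the converse we use only the following hypothesis, which holds if $T$ preserves either $\prec_s$ or $\le_s$:
\begin{equation}\label{weak}
T(p)\le_sT(q)\quad\text{whenever $p\in\HH_n$ is an $s$-pinch of $q\in\HH_n$.}
\end{equation}
Taking $p=q$ shows that $T(p)$ is hyperbolic for all $p\in\HH_n$. Suppose that (2) fails, so that $T(\RR_{n-s}[z])\ne\{0\}$. For $0\le j\le s$ let $d_j$ be the largest degree occurring in $T(\RR_{n-j}[z])$, and put $h_j=\prod_{i>j}(z-u_i)$, where $u\in\RR^n$. The coefficient of $z^{d_j}$ in $T(h_j)$ is a nonzero polynomial in $u$. So we may choose distinct $u_1,\ldots,u_n$ such that $\deg T(h_j)=d_j$ for all $j\le s$.

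For small $c>0$, the polynomial $h_0$ is an $s$-pinch of $h_0-ch_s$. By \eqref{weak}, $T(h_0)$ and $T(h_0)-cT(h_s)$ have the same top $s$ coefficients, so $d_s\le d_0-s$. On the other hand $d_j\ge d_{j-1}-1$ by Remark \ref{inter}. Therefore $d_j=d_0-j$ for $j\le s$. It follows that $T$ is nondegenerate and that $T(\HH_n)\subseteq\HH_{d_0}$, so Lemma \ref{degrees} applies. By Newton's identities, subtracting $cT(h_s)$ from $T(h_0)$ changes the sum of the $s$th powers of the zeros by $sc\gamma_s/\gamma_0$. Hence $\gamma_s/\gamma_0>0$ by \eqref{weak}. For odd $s$, the numbers $\gamma_s$ and $\gamma_1$ have the same sign, and (1) follows.

It remains to prove the last assertion of the theorem. Let $T$ be nondegenerate. By Theorem \ref{alg}, Remark \ref{inter} and Lemma \ref{degrees}, we have $T(\HH_n)\subseteq\HH_m$ for some $m$ if and only if the degree condition holds and one of $F_T(z,\pm w)$ is stable. In this case the sum of the zeros of $F_T(z,\pm i)$ has imaginary part $\mp n\gamma_1/\gamma_0$. So stability of $F_T(z,\pm w)$ forces $\pm\gamma_1/\gamma_0>0$. Thus $\gamma_1/\gamma_0>0$ exactly when $F_T(z,w)$ is stable. \qed

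\section{Proof of Theorem \ref{range}}

Necessity was proved above from \eqref{weak}. For $p,q\in\HH_n$ with the same top $s$ coefficients, put
\begin{equation}\label{V}
V_{p,q}(\tau)=\sum_i\big[(y_i-\tau)_+^{s-1}-(x_i-\tau)_+^{s-1}\big]
=(-1)^s\sum_i\big[(\tau-y_i)_+^{s-1}-(\tau-x_i)_+^{s-1}\big].
\end{equation}
The two expressions agree because the first $s-1$ power sums of the zeros agree. By Taylor's formula,
\begin{equation}\label{taylor}
\sum_if(y_i)-\sum_if(x_i)=\frac1{(s-1)!}\int_\RR f^{(s)}(\tau)V_{p,q}(\tau)\,d\tau .
\end{equation}
So $p\le_sq$ if and only if $V_{p,q}\ge0$. In particular, \eqref{V} shows that if $p\le_sq$ and $p\ne q$, then the first nonzero difference $y_i-x_i$ is positive and the last one has sign $(-1)^{s-1}$.

For sufficiency it is enough, by Theorem \ref{main}, to show that $p\le_sq$ implies $p\prec_sq$ when $s\le3$ or $n\le s+1$. For $s=2$ this is classical. For $s=3$ and for $n\le s+1$ it is due to Brady \cite[\S6]{Br}, who also showed that chains of pinches do not suffice for $s=4$, $n=6$. We give short proofs.

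Discard the indices with $x_i=y_i$, and divide the remaining ones into maximal runs on which $y_i-x_i$ has constant sign. We call these runs \emph{blocks}, and we call a block positive or negative according to that sign.

\begin{lemma}\label{cross}
Let $p\ne q$ in $\HH_n$ have the same top $s$ coefficients. Then there are at least $s$ blocks. If there are exactly $s$ blocks and the first is positive, then $p\prec_sq$.
\end{lemma}

\begin{proof}
Let $L_i$ be the open interval with endpoints $x_i$ and $y_i$. If $i<j$ belong to blocks of opposite signs, then $L_j$ lies to the left of $L_i$. Thus the blocks occupy non-overlapping intervals, arranged from right to left. If there are $b$ blocks, some polynomial $g$ of degree $b-1$ has the sign of $y_i-x_i$ on every $L_i$. Then $\sum_i\int_{x_i}^{y_i}g>0$, so the power sums of orders $1,\ldots,b$ do not all agree. Hence $b\ge s$.

Suppose that $b=s$ and that the first block is positive. Let $i_j$ be the first index of the $j$th block if $j$ is odd, and its last index if $j$ is even. For even $j<s$ we have
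$$
x_{i_j}>y_{i_j}\ge y_{i_{j+1}}>x_{i_{j+1}} .
$$
So Lemma \ref{pinch}(a) applies to $\phi=\prod_j(z-x_{i_j})$, and each zero $u_j(t)$ of $\phi-t$ moves toward $y_{i_j}$. One of them reaches its target at a finite time $t\le c^*$. For $s\ge3$ this is because otherwise $u_j(c^*)>u_{j+1}(c^*)$ for all even $j$, and for $s=2$ it is because $u_1(t)\to\infty$. Stop at the first such time, and let $x'$ be obtained from $x$ by replacing each $x_{i_j}$ by $u_j(t)$.

Each $x_i'$ lies between $x_i$ and $y_i$. If $x_i$ has moved up or $x_{i-1}$ has moved down, the choice of the $i_j$ gives $x_{i-1}'\ge y_{i-1}\ge y_i\ge x_i'$. So $x'$ is still decreasing. No difference $y_i-x_i'$ has changed sign, and at least one more of them vanishes. By the first assertion, either $x'=y$ or all $s$ blocks survive. Induction on the number of nonzero differences completes the proof.
\end{proof}

Suppose that $n\le s+1$, $p\le_sq$ and $p\ne q$. The first block is positive and the last has sign $(-1)^{s-1}$, so the number of blocks has the parity of $s$. It lies between $s$ and $s+1$, so it equals $s$. Lemma \ref{cross} gives $p\prec_sq$.

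Next let $s=3$ and $p\le_3q$. The set of $r\in\HH_n$ with $p\prec_3r\le_3q$ is compact. Choose $r$ in this set maximizing the sum of the cubes of the zeros, and suppose that $r\ne q$. The function $V=V_{r,q}\ge0$ is $C^1$, piecewise quadratic, compactly supported and not identically zero. Its second derivative is a step function with even integer values. It can jump up only at zeros of $r$, and by at most twice the multiplicity.

Let $(\alpha,\beta)$ be the leftmost maximal interval on which $V>0$. Then $V''=0$ to the left of $\alpha$. Also $V''\ge2$ just to the right of $\alpha$ and just to the left of $\beta$, and $V''\le-2$ somewhere in between. Hence $\alpha$ is a zero of $r$, and $r$ has two more zeros $u_1\ge u_2$ in $(\alpha,\beta)$, counted with multiplicity. Put $u_3=\alpha$, and let $r_t$ arise from $r$ by subtracting a small $t>0$ from the factor $\prod_{j=1}^3(z-u_j)$. By Lemma \ref{pinch}, $r$ is a $3$-pinch of $r_t$.

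The function $W_t=V_{r,r_t}$ vanishes outside $[\alpha,u_1(t)]$ and tends uniformly to zero as $t\to0$. Fix $\delta>0$ such that $\alpha+\delta<u_2$ and $V(\tau)\ge(\tau-\alpha)^2$ on $[\alpha,\alpha+\delta]$. For small $t$, formula \eqref{V} gives $W_t(\tau)\le(\tau-\alpha)^2$ on this interval. On $[\alpha+\delta,(u_1+\beta)/2]$ the function $V$ has a positive minimum. Hence $V_{r_t,q}=V-W_t\ge0$ for small $t$. So $p\prec_3r_t\le_3q$, contrary to the choice of $r$. Therefore $r=q$ and $p\prec_3q$.

It remains to construct the counterexample. Let $s\ge4$ and $n\ge s+2$. Choose a monic $g\in\HH_s$ with simple zeros, one equal to $-1$ and the others less than $-4n$. Then $g'(0)/g(0)<5/4$. Fix $c>0$ so small that $\tilde g=g-c$ has simple negative zeros and $\tilde g'(0)/\tilde g(0)<3/2$. For small $\varepsilon>0$ put
$$
P=z^2g,\qquad Q=z^2\tilde g-\varepsilon(1-z/2).
$$
These polynomials have degree $s+2$ and the same top $s$ coefficients. The polynomial $Q$ has $s$ real zeros near those of $\tilde g$. Its other two zeros $y_1>0>y_2$ satisfy
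$$
y_{1,2}=\pm\eta-\tfrac12\kappa\eta^2+O(\eta^3),\qquad\text{where}\quad
\eta=\sqrt{\varepsilon/\tilde g(0)},\quad\kappa=\frac{\tilde g'(0)}{\tilde g(0)}+\frac12<2 .
$$
We claim that $V_{P,Q}\ge0$ for small $\varepsilon$.

As $\varepsilon\to0$, the function $V_{P,Q}$ tends uniformly to $V_{g,\tilde g}$. Let $u_j(t)$ be the zeros of $g-t$, and let $\alpha$ be the smallest zero of $g\tilde g$. By \eqref{HG} and \eqref{taylor}, $V_{g,\tilde g}=\int_0^c\rho_t\,dt$, where $\rho_t$ is the density of $\sum_j\theta_ju_j(t)$. This density is positive on $(u_s(t),u_1(t))$, and $u_1(t)>-1$ for $t>0$. Hence $V_{g,\tilde g}>0$ on $(\alpha,-1]$. The zero $\alpha$ of $g\tilde g$ is simple. Fix $\delta>0$ such that all other zeros of $g\tilde g$ exceed $\alpha+\delta$, and consider three ranges of $\tau$.

If $\tau\le\alpha+\delta$, then \eqref{V} gives $V_{P,Q}(\tau)=\pm(\tau-\alpha_\varepsilon)_+^{s-1}$, where $\alpha_\varepsilon$ is the smallest zero of $PQ$. The sign is the same as for $\varepsilon=0$, so it is positive.

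If $\alpha+\delta\le\tau\le-1$, then $V_{P,Q}(\tau)>0$ by uniform convergence.

If $\tau\ge-1$, then $P$ contributes to the first sum in \eqref{V} only through its double zero at the origin. So $V_{P,Q}(\tau)\ge0$ for $\tau\ge0$, and for $-1\le\tau<0$ we have
$$
V_{P,Q}(\tau)\ge|\tau|^{s-1}\psi(1/|\tau|),\qquad\psi(\lambda)=(1+\lambda y_1)_+^{s-1}+(1+\lambda y_2)_+^{s-1}-2 .
$$
The function $\psi$ is convex and $\psi(0)=0$. Since $s\ge4$ and $\kappa<2$,
$$
\psi(1)=(s-1)(s-2-\kappa)\eta^2+O(\eta^3)>0 .
$$
Hence $\psi(\lambda)>0$ for all $\lambda\ge1$, and the claim follows.

Now put $r=(z+4n)^{n-s-2}$, $p=rP$ and $q=rQ$. Then $p\le_sq$ in $\HH_n$, and $y_1$, $y_2$ are the two largest zeros of $q$. We have
$$
\frac{q'(0)}{q(0)}=\frac{n-s-2}{4n}-\frac12<-\frac14 .
$$
The function $q'/q$ is decreasing on $(y_2,y_1)$ and positive on $(y_1,\infty)$, and $q'(y_1)\ne0$. So neither $q'$ nor $q+4q'$ has a zero in $[0,\infty)$. On the other hand, both $p'$ and $p+4p'$ vanish at $0$. Since the largest zero is monotone with respect to $\le_s$, we conclude that $p'\not\le_sq'$ and $p+4p'\not\le_sq+4q'$. Both operators satisfy (1). \qed

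\section{Proofs of Corollary \ref{cor} and Proposition \ref{limit}}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) follows from Lemma \ref{cross} and Theorem \ref{main}.

For (b), note that $\Sigma$ is compact since $s\ge3$. Let $p_+$ maximize and $p_-$ minimize the sum of the $s$th powers of the zeros on $\Sigma$. By Lemma \ref{pinch}, neither has $s$ distinct zeros. Let $p\ne q$ in $\Sigma$, where $q=p_+$ or $p=p_-$. By (a), it suffices to show that there are exactly $s$ blocks and that the first is positive.

Suppose not. By Lemma \ref{cross} there are indices $i_1<\cdots<i_s$ such that $y_{i_j}-x_{i_j}$ has sign $(-1)^j$. For even $j<s$ this gives $y_{i_j}>x_{i_j}\ge x_{i_{j+1}}>y_{i_{j+1}}$. So by Lemma \ref{pinch}(a), $q$ does not maximize the power sum. For odd $j<s$ it gives $x_{i_j}>y_{i_j}\ge y_{i_{j+1}}>x_{i_{j+1}}$. So by Lemma \ref{pinch}(b), $p$ does not minimize it. This is a contradiction.
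\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
Fix $\delta>0$. Let $X$ have law $\mu$, and let $U_0,\ldots,U_s$ be uniform on $[0,1]$, all independent. Let $\mu_\delta$ be the law of the integer $\lfloor X/\delta+U_0+\cdots+U_s\rfloor$, and define $\nu_\delta$ in the same way. Write $\Delta$ for the forward difference operator. For $g:\ZZ\to\RR$, the function $f(x)=\EE\,g(\lfloor x/\delta+U_0+\cdots+U_s\rfloor)$ is $C^s$, and
$$
f^{(s)}(x)=\delta^{-s}\,\EE\,\Delta^sg(\lfloor x/\delta+U_0\rfloor).
$$
Hence $\int g\,d\mu_\delta\le\int g\,d\nu_\delta$ whenever $\Delta^sg\ge0$.

Let $L$ be the smallest interval of integers containing both supports. Define signed measures $\sigma_j$ by $\int g\,d\sigma_j=\Delta^sg(j)$. Those $\sigma_j$ that are supported in $L$ form a basis for the signed measures on $L$ that annihilate polynomials of degree less than $s$. So $\nu_\delta-\mu_\delta=\sum_jc_j\sigma_j$, and $c_j\ge0$ because $\Delta^sg$ can be prescribed freely. Mix both measures with a small multiple of the uniform measure on $L$, and then perturb. This gives probability measures $\mu'$ and $\nu'=\mu'+\sum_jc_j'\sigma_j$, as close as we like to $\mu_\delta$ and $\nu_\delta$, with positive rational mass at every point of $L$ and with rational $c_j'\ge0$.

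Let $M$ be a common denominator of these masses and of the $c_j'$, and let $N=kM$. Pass from $N\mu'$ to $N\nu'$ in $k$ rounds by adding the $\sigma_j$ one at a time, using $\sigma_j$ exactly $Mc_j'$ times in each round. Between rounds all masses are at least $k$. So for large $k$ every intermediate measure is nonnegative and integer valued. Identify such a measure with the monic polynomial in $\HH_N$ having the corresponding zeros in $\delta L$.

Consider one step. After common zeros are canceled, the two polynomials have the same top $s$ coefficients, and their zeros lie in a set of $s+1$ points. The largest of these points is a zero of the second polynomial. Since the blocks occupy non-overlapping intervals, there are at most $s$ blocks, and the first is positive. By Lemma \ref{cross}, the two polynomials are related by $\prec_s$. Hence so are the polynomials corresponding to $N\mu'$ and $N\nu'$. Now let $\delta$ and the perturbation tend to zero, and let $k$ tend to infinity.
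\end{proof}

\end{document}
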